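\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The braid index of reduced alternating links]{The Braid Index of Reduced Alternating Links: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao, Hetyei and Liu proved that the number of Seifert circles in a reduced alternating diagram is the braid index of the link exactly when the Seifert graph of the diagram has no edge of weight one. We give a short proof of their theorem. The diagram is turned into a closed braid by Vogel moves, and an extreme coefficient of its HOMFLY polynomial is written as a sum over the smoothings that yield pure braids. A single lemma, valid for all diagrams, eliminates the crossings created by the moves and bounds the degree of this sum. For an alternating diagram without edges of weight one, the same lemma shows that the bound is attained.
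\end{abstract}

\maketitle

\section{Introduction}

By the solution of Tait's conjecture \cite{K,M1,T}, the crossing number of an alternating link can be read from any of its reduced alternating diagrams. One may ask the same question about the {\em braid index} $b(L)$ of an oriented link $L$, the least number of strands in a closed braid representing $L$. Yamada \cite{Ya} showed that $b(L)\le n$ whenever $L$ has a diagram with $n$ Seifert circles, while the Morton--Franks--Williams (MFW) inequality \cite{FW,Mo} bounds $b(L)$ from below in terms of the HOMFLY polynomial. Murasugi \cite{Mu} proved that the lower bound is exact for 2-bridge links and for fibered alternating links. A reduced alternating diagram may nevertheless have more than $b(L)$ Seifert circles, as happens for the knot $5_2$.

Diao, Hetyei and Liu determined when this occurs. The {\em Seifert graph} $G_S(D)$ of a diagram $D$ has the Seifert circles as its vertices, and two circles with $k\ge1$ crossings between them are joined by one edge, of weight $k$.

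\begin{theorem}[\cite{DHL}]\label{main}
Let $D$ be a reduced alternating diagram of an oriented link $L$, and let $n$ be its number of Seifert circles. Then $b(L)=n$ if and only if no edge of $G_S(D)$ has weight one.
\end{theorem}

The ``only if'' part follows from a rerouting move of Murasugi and Przytycki \cite{MP}. The difficulty lies in the ``if'' part. Its proof in \cite{DHL} develops a theory of intermediate Seifert circles, finds in every diagram a locally braided structure (a castle without trapped circles), and grows resolving trees in phases, with a new castle in each phase. Alekseev \cite{Al} later extended this method to other classes of diagrams.

The proof given here needs none of these constructions. We convert $D$ into a closed braid once, using Vogel's algorithm \cite{V}. This adds crossings and destroys alternation, but Lemma~\ref{key} shows that the added crossings are never smoothed in computing the relevant HOMFLY coefficient. The same lemma controls the original crossings. Its proof uses the rerouting move, so that the easy half of the theorem does much of the work for the hard half. Apart from the basic properties of the HOMFLY polynomial, we quote only the MFW inequality and Vogel's form of Yamada's theorem.

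Two ideas are retained from \cite{DHL}: to rule out cancellation by looking at the highest power of $z$, and to reach that power by keeping only the first and last negative crossings between two Seifert circles. The closed braid formula that we use is also not new in substance. It is a variant, for the extreme coefficient, of the expansions in \cite{Ja,LDH}, and it amounts to the standard computation of the coefficient of the identity in the Hecke algebra (compare \cite{De,Jo}; see also \cite{Ka}). The way we use it was suggested by the description of extreme HOMFLY coefficients by rulings \cite{Ru}. We include proofs of both the formula and the rerouting move.

Section~\ref{s2} contains the closed braid formula and Section~\ref{s3} the facts that we need about Seifert circles. The key lemma is proved in Section~\ref{s4} and Theorem~\ref{main} in Section~\ref{s5}. Section~\ref{s6} comments on the hypotheses.

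\section{HOMFLY polynomial and pure states}\label{s2}

All diagrams are oriented and drawn on the sphere, and all smoothings respect the orientation. If both strands at a crossing point upwards, the crossing is positive when the strand arriving from the left passes over. The HOMFLY polynomial $P(D)\in\mathbb Z[a^{\pm1},z^{\pm1}]$ \cite{Fr,Pr} is the link invariant with value $1$ on the unknot that satisfies
\[
aP(D_+)-a^{-1}P(D_-)=zP(D_0),
\]
where the three diagrams differ only at one crossing, which is respectively positive, negative and smoothed. Its value on the trivial link with $n$ components is $((a-a^{-1})z^{-1})^{n-1}$, and taking the mirror image replaces $a$ by $-a^{-1}$.

Write $E$ and $e$ for the highest and lowest exponents of $a$ in $P(D)$. If $D$ has $n$ Seifert circles and writhe $w$, the MFW inequality \cite{FW,Mo} states that
\begin{equation}\label{MFW}
1-n-w\le e\le E\le n-1-w.
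\end{equation}
Applied to a closed braid with $b(L)$ strands, it gives $E-e\le 2b(L)-2$. Put
\[
T(D)=z^{n-1}\cdot\bigl(\text{the coefficient of $a^{n-1-w}$ in $P(D)$}\bigr).
\]
Thus $E=n-1-w$ if and only if $T(D)\ne0$. Since $D_+$, $D_-$ and $D_0$ have the same Seifert circles,
\begin{equation}\label{skein}
T(D_+)-T(D_-)=zT(D_0).
\end{equation}

Let $B$ be a braid diagram with $n$ strands running upwards and with its crossings at distinct heights. We use the same letter for its closure.

\begin{definition}
A {\em state} is a set $S$ of crossings of $B$. We write $B_S$ for the result of smoothing the crossings in $S$, and say that $S$ {\em keeps} the other crossings. The state is {\em pure} if $B_S$ is a pure braid, that is, if its closure has $n$ components.

Label the strands of $B_S$ by their bottom positions $1,\dots,n$, from left to right. A crossing of $B$, smoothed or not, is an {\em ascent} of $S$ if the left one of the two strands arriving at it has the smaller label, and a {\em descent} of $S$ otherwise. A state $S$ is {\em admissible} if it is pure, every positive crossing in $S$ is an ascent, and every negative crossing in $S$ is a descent.
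\end{definition}

\begin{proposition}\label{sum}
Let $t^-(S)$ be the number of negative crossings in $S$. Then
\begin{equation}\label{formula}
T(B)=\sum_{S\ \mathrm{admissible}}(-1)^{t^-(S)}z^{|S|}.
\end{equation}
\end{proposition}

\begin{proof}
The right side satisfies (\ref{skein}) at any crossing $x$. Indeed, a state that keeps $x$ contributes equally for $B_+$ and $B_-$. The states containing $x$ correspond to the states of $B_0$, and an admissible state of $B_0$ contributes with an extra factor $z$ for $B_+$ if $x$ is an ascent, and with an extra factor $-z$ for $B_-$ if $x$ is a descent. By induction on the number of crossings, we are therefore free to switch the crossings of $B$. We switch them so that the strand of $B$ with the larger label always passes over.

Now the negative crossings are exactly the ascents of the empty state. A nonempty state fails to be admissible at its lowest smoothed crossing, since the labels below that crossing are those of the empty state. Hence the right side is $1$ if $B$ is pure and $0$ otherwise.

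The strands of $B$ can be placed in parallel planes, so the braid is determined up to isotopy by its permutation. If $B$ is pure, then it is trivial and $T(B)=1$. Otherwise let $k$ be the largest position that is moved, and let strand $k$ end at position $j<k$. Then $B$ equals $\beta\sigma_{k-1}^{-1}\sigma_{k-2}^{-1}\cdots\sigma_j^{-1}$ in the braid group, where $\beta$ involves only the first $k-1$ strands. Untwisting the single crossing $\sigma_{k-1}^{-1}$ in the closure gives a diagram with $n-1$ Seifert circles and writhe $w+1$, where $w$ is the writhe of $B$. By (\ref{MFW}) we get $E\le n-3-w$, so $T(B)=0$.
\end{proof}

For example, the only admissible state of the trefoil $\sigma_1^{-3}$ smooths just the middle crossing. This gives $T=-z$, in agreement with $P=2a^2+a^2z^2-a^4$.

\section{Seifert graphs and lone crossings}\label{s3}

We picture a diagram as its Seifert circles together with a short arc for each crossing. Such an arc lies to the right of one of the circles it joins and to the left of the other. The set of all crossings between two adjacent Seifert circles is called a {\em bundle}, and a crossing that forms a bundle by itself is {\em lone}. So the bundles are the edges of $G_S(D)$, and the lone crossings are the edges of weight one. Both lemmas of this section are known.

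\begin{lemma}\label{sides}
In an alternating diagram, each Seifert circle has all its positive crossings on one side and all its negative crossings on the other. In particular, the crossings of a bundle have a common sign.
\end{lemma}

\begin{proof}
A Seifert circle that enters a crossing along the overpass leaves along the underpass, so by alternation it enters the next crossing along the overpass again. Thus it enters all its crossings along the overpass, or all along the underpass. In the first case the crossings on its right are positive and those on its left are negative. In the second case the signs are reversed.
\end{proof}

\begin{lemma}[Murasugi and Przytycki \cite{MP}]\label{lone}
If a link $L$ has a diagram with $n$ Seifert circles and a lone crossing, then $b(L)<n$. In particular, $L$ has fewer than $n$ components.
\end{lemma}

\begin{proof}
Let the lone crossing $x$ lie to the right of the circle $C$ and to the left of $C'$. Let $C_1,\dots,C_k$ (possibly $k=0$) be the circles other than $C'$ that are joined to $C$ on its right. Let $Y$ be the union of the disk to the left of $C$, the disks to the right of the $C_j$, and the arcs joining $C$ to the $C_j$. These disks are disjoint from each other and from $C'$. As $x$ is lone, no other arc joins $C$ to $C'$.

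Take a thin regular neighborhood of $Y$, and let $\gamma$ be its boundary component that meets the arc $x$, oriented with $Y$ on its right. The simple closed curve $\gamma$ misses all Seifert circles. It meets the arc $x$ once, running against the direction of $C$ and $C'$. It can meet another arc $y$ only once, near an end on some $C_j$, and there it runs in the direction of $C_j$.

Lay $\gamma$ over the diagram. Near each such $y$ we see three strands running in the same direction, with $\gamma$ entering and leaving in the middle. Smoothing their three crossings gives back three parallel arcs, namely the two original Seifert arcs and $\gamma$. At $x$, delete the overpass and a short piece of $\gamma$, and join the loose ends as in Figure~\ref{reroute}. This replaces the overpass by another simple arc that has the same ends and passes over everything it meets, so the link is unchanged. The figure shows that $C$, $C'$ and $\gamma$ are spliced into one Seifert circle, while the other $n-2$ circles survive. Hence $b(L)\le n-1$ by Yamada's theorem. Finally, a closed braid has no more components than strands.
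\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.9,thick,>=stealth]
\draw[->] (-1,-1)--(1,1);
\draw[white,line width=7pt] (.5,-.5)--(-.5,.5);
\draw[->] (1,-1)--(-1,1);
\draw[dashed,->] (0,1.1)--(0,-1.1);
\node at (-1.1,-1.4) {$C$};
\node at (0,-1.45) {$\gamma$};
\node at (1.1,-1.4) {$C'$};
\node at (2.5,0) {$\longrightarrow$};
\begin{scope}[xshift=5cm]
\draw[->] (-1,-1)--(1,1);
\draw[->] (1,-1) .. controls (.6,-.5) and (0,-.4) .. (0,-1.1);
\draw[->] (0,1.1) .. controls (0,.4) and (-.6,.5) .. (-1,1);
\node at (-1.1,-1.4) {$C$};
\node at (0,-1.45) {$\gamma$};
\node at (1.1,-1.4) {$C'$};
\end{scope}
\end{tikzpicture}
\caption{Rerouting the overpass of a negative lone crossing along $\gamma$. For a positive crossing, reflect the strands in the vertical axis.}
\label{reroute}
\end{figure}

\section{Vogel moves, bundles and admissible states}\label{s4}

Consider a simple arc whose interior misses a diagram and whose ends lie on two different Seifert circles, away from the crossings. Suppose that it meets both circles from the left, or both from the right. A {\em Vogel move} is the Reidemeister II move that pushes one strand along this arc over the other. It merges the two Seifert circles into one and creates a new small Seifert circle, the boundary of the bigon. Thus it preserves the link, the writhe and the number of Seifert circles, and hence also $T$. Its two new crossings have opposite signs and form a bundle, which joins the small circle to the merged one.

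\begin{theorem}[Vogel \cite{V}; see also {\cite[Section 2.2]{BB}} and {\cite[Chapter 2]{KT}}]\label{Vogel}
Every oriented link diagram can be changed into a closed braid diagram by finitely many Vogel moves and an isotopy of the sphere.
\end{theorem}

Let $D$ be any diagram with $n$ Seifert circles, and fix a sequence of Vogel moves
\[
D=D^0\to D^1\to\cdots\to D^r=B
\]
ending in a closed braid on $n$ strands. Then $T(D)=T(B)$, and each crossing of $D^i$ is also a crossing of $B$. Every move takes place away from the existing crossings, so it commutes with smoothing them. Consequently, if $S$ consists of crossings of $D^i$, the remaining Reidemeister II moves take the smoothed diagram $D^i_S$ to $B_S$.

\begin{lemma}\label{key}
Let $S$ be a pure state consisting of crossings of $D^i$, and let $X$ be a bundle of $D^i$. Then either $S$ keeps at least two crossings of $X$, or $X\subseteq S$ and every crossing of $X$ is an ascent of $S$.
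\end{lemma}

\begin{proof}
The diagram $U=D^i_S$ has $n$ Seifert circles and $n$ components, so it has no lone crossing by Lemma~\ref{lone}. Hence $S$ cannot keep exactly one crossing of $X$.

Suppose that $X\subseteq S$, and let $x\in X$. Let $K$ and $K'$ be the components of $U$ that contain the left and the right arc of the smoothed crossing $x$. They become the closures of two different strands of the pure braid $B_S$. As the moves remove no crossings, $K$ and $K'$ are distinct simple closed curves, in $U$ and after each move.

We claim that $K$ and $K'$ are disjoint in $U$. If they cross at $y$, restore the crossing $x$ and then smooth $y$. The first operation merges $K$ and $K'$ into one component, and the second splits that component in two. The result has $n$ Seifert circles, $n$ components and the lone crossing $x$, contrary to Lemma~\ref{lone}.

As long as $K$ and $K'$ are disjoint, they cobound an annulus. Looking at $x$, we see that this annulus lies to the right of $K$ and to the left of $K'$. An arc from $K$ to $K'$ whose interior misses the diagram lies in the annulus, so it meets one curve from the right and the other from the left. None of our moves is made along such an arc. Therefore $K$ and $K'$ stay disjoint through all the moves, and the corresponding strands of $B_S$ never cross. The one that is on the left at $x$ is then also on the left at the bottom, so $x$ is an ascent.
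\end{proof}

\begin{corollary}\label{two}
An admissible state consists of crossings of $D$ only. It keeps at least two crossings in each bundle of $D$ that contains a negative crossing.
\end{corollary}

\begin{proof}
Suppose that an admissible state $S$ consists of crossings of $D^i$, as it certainly does for $i=r$. No negative crossing in $S$ is an ascent. By Lemma~\ref{key}, $S$ therefore keeps at least two crossings in each bundle of $D^i$ that contains a negative crossing. If $i>0$, the two crossings created by the $i$-th move form such a bundle, so $S$ consists of crossings of $D^{i-1}$. Continuing down to $i=0$ proves both statements.
\end{proof}

\section{The main theorem and its proof}\label{s5}

By Lemma~\ref{sides}, each bundle of an alternating diagram is either positive or negative.

\begin{proposition}\label{degree}
Let $D$ be an alternating diagram with $c$ crossings, $m$ negative bundles and no negative lone crossing. Then $T(D)$ is a nonzero polynomial of degree $c-2m$.
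\end{proposition}

\begin{proof}
Take $B$ as in Section~\ref{s4}. By Corollary~\ref{two}, every admissible state $S$ has $|S|\le c-2m$. If equality holds, the only crossings of $D$ kept by $S$ are $2m$ negative ones. All such states have the same $t^-(S)$, so they cannot cancel in (\ref{formula}). It remains to construct one of them.

Let $S_0$ be the set of all crossings of $D$. Smoothing them leaves the $n$ Seifert circles, so $S_0$ is pure and each Seifert circle of $D$ becomes the closure of one strand of $B_{S_0}$. In particular, each circle passes its crossings in the order of their heights in $B$.

Let $X_1,\dots,X_m$ be the negative bundles of $D$, and let $u_k$ and $v_k$ be the lowest and highest crossings of $X_k$. These are distinct by hypothesis. Number the bundles so that the heights of $u_1,\dots,u_m$ increase, and put
\[
S_k=S_0\setminus\{u_1,v_1,\dots,u_k,v_k\}.
\]
We show by induction on $k$ that $S_k$ is pure and that its smoothed crossings in $X_1\cup\dots\cup X_k$ are descents. This holds for $k=0$.

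Let $k\ge 1$, let $X_k$ join the circles $C$ and $C'$, and let $\alpha\subset C$ and $\alpha'\subset C'$ be the arcs leading up from $u_k$ to $v_k$. No crossing $y\in X_j$ with $j<k$ lies on $\alpha$. Otherwise $X_j$ would join $C$ to a third circle $C''$, and the crossings $u_j,u_k,y,v_k$ would occur on $C$ in this order. By Lemma~\ref{sides}, all four are on the same side of $C$. The disk on that side would then contain a path from $u_j$ to $y$ along $C''$ and a disjoint path from $u_k$ to $v_k$ along $C'$, contradicting the Jordan curve theorem. The same argument applies to $\alpha'$.

It follows that $\alpha$ and $\alpha'$ are still pieces of two strands of $B_{S_{k-1}}$. Restoring $u_k$ and $v_k$ makes these strands trade the two pieces and changes no label elsewhere. Hence $S_k$ is pure, and the descents in $X_1,\dots,X_{k-1}$ are undisturbed. The crossings of $X_k$ between $u_k$ and $v_k$ are ascents of $S_{k-1}$ by Lemma~\ref{key}. Their two labels have been exchanged, so they are descents of $S_k$. This completes the induction.

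Finally, the pure state $S_m$ contains every positive bundle of $D$, so its positive crossings are ascents by Lemma~\ref{key}. Thus $S_m$ is admissible, and $|S_m|=c-2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G_S(D)$ has an edge of weight one, then $b(L)<n$ by Lemma~\ref{lone}. Suppose that it has none, and let $w$ be the writhe of $D$. Proposition~\ref{degree} gives $E=n-1-w$. The mirror image of $D$ is also alternating and has no lone crossing, so the same proposition gives $-e=n-1+w$. By the MFW inequality and Yamada's theorem,
\[
2n-2=E-e\le 2b(L)-2\le 2n-2.
\]
Hence $b(L)=n$.
\end{proof}

\section{Further discussions}\label{s6}

The results of Section~\ref{s4} hold for every diagram $D$. If $D$ has $c$ crossings and $m$ of its bundles contain a negative crossing, they show that $\deg T(D)\le c-2m$, and that $T(D)=0$ if $D$ has a negative lone crossing. Together with Proposition~\ref{degree}, this separates the two sides of (\ref{MFW}) for alternating diagrams. The upper bound is attained exactly when no negative crossing is lone, and the lower bound exactly when no positive crossing is lone. For the braid indices of various alternating links whose diagrams do have lone crossings, see \cite{DEHL}.

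We never used the assumption that $D$ is reduced, and we used alternation only through Lemma~\ref{sides}. The first statement of that lemma cannot be replaced by the second. The closure of $(\sigma_1^{-1}\sigma_2^{-1})^2$ has three Seifert circles and two bundles, each consisting of two negative crossings, yet it represents a trefoil. Here the bundles lie on opposite sides of the middle circle and their crossings interlace, which is the situation excluded by the Jordan curve argument in Section~\ref{s5}.

\end{document}
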